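# Instability of all magnetic Einstein-Yang-Mills solitons and hairy black holes, and the number of gravitational modes

Claude

*Autonomous unpublished manuscript*

> We show that a static, spherically symmetric, asymptotically flat, purely magnetic solution of the Einstein-Yang-Mills equations is linearly unstable as soon as its gauge amplitude is not constant. This holds for solitons and black holes, for every compact gauge group and for every action of the rotation group, without a genericity assumption. The proof rests on an exact identity for the pulsation operator. For $SU(2)$ we combine this identity with a Riccati comparison and prove that each soliton or black hole with $n$ nodes has exactly $n$ unstable gravitational modes and no zero mode. This count had been conjectured on numerical grounds.

## 1 Introduction

The $SU(2)$ Einstein-Yang-Mills (EYM) equations admit the solitons of Bartnik and McKinnon [1] and the colored black holes [2]. Both are labelled by the number $n$ of nodes of the gauge amplitude, and their existence is rigorously established [3,4]. Their instability was discovered by Straumann and Zhou [5].

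For arbitrary compact gauge groups, Brodbeck and Straumann proved the instability of "generic" solitons [6], and then of generic black holes [7]. Generic means that the element $H_\lambda$ classifying the action of the rotation group lies in the open Weyl chamber. Their trial function needs an Abelian residual gauge group and the limits of the amplitudes at both ends. Oliynyk and Künzle [8] later found that for larger groups most actions are not generic, and that the behavior at infinity is then much harder to control.

For $SU(2)$ the radial perturbations split into a sphaleron (odd) and a gravitational (even) sector. Numerical work [5,9] suggested $n$ unstable modes in each. Volkov, Brodbeck, Lavrelashvili and Straumann [10] proved this for the odd sector and left the even sector as a conjecture. To our knowledge it has remained open. Instability is known on fixed black hole backgrounds [11], where the gravitational back reaction is absent. With a cosmological constant, the count is numerically found to fail [12].

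We prove the following two statements, with the boundary conditions specified in sections 2 and 5.

**(A)** *For any compact gauge group and any $H_\lambda$, a purely magnetic soliton or black hole has exponentially growing radial perturbations if and only if its gauge amplitude is non-constant, or is a constant at which the Hessian of the Yang-Mills potential has a negative eigenvalue. In particular, every non-flat soliton is unstable.*

**(B)** *Every $SU(2)$ soliton with $n$ nodes, and every colored black hole with $n$ nodes and any horizon radius, has exactly $n$ unstable gravitational modes. The gravitational pulsation operator has no regular, bounded zero mode.*

In (A), magnetic charge and degenerate horizons are allowed, and the amplitude need not converge at infinity. Together with [10], (B) shows that the total number of unstable radial modes is $2n$. Both statements concern the linearized theory.

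Section 2 collects the field equations. In section 3 we derive the pulsation equations and the identity on which everything rests. Statement (A) follows in section 4. Section 5 proves (B), with one elementary inequality deferred to the appendix.

## 2 Basic facts and equations

We use the parametrization of [6]. The metric is

$$ds^2=-NS^2dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-2m/r .$$

In the temporal gauge the potential is

$$A=\mathcal B\,dr+\Lambda_2\,d\vartheta+(\Lambda_3\cos\vartheta-\Lambda_1\sin\vartheta)\,d\varphi,\qquad \Lambda_3=-H_\lambda/4\pi .$$

The amplitude $w=\Lambda_+=\Lambda_1+i\Lambda_2$ lies in the sum of the root spaces whose roots take the value 2 on $H_\lambda$. The function $\mathcal B$ lies in the centralizer of $\Lambda_3$, which may be non-Abelian.

We regard both spaces as real Euclidean spaces and absorb the coupling constants into the invariant scalar product. Put

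$$P(w)=2\left|\tfrac i2[\Lambda_+,\Lambda_-]-\Lambda_3\right|^2,\qquad D=\partial_r+\mathrm{ad}\,\mathcal B .$$

Define $\xi\times\eta$ in the centralizer by $\langle \xi\times\eta,X\rangle=\langle[X,\xi],\eta\rangle$. With a prime for $\partial_r$, the field equations of [6], which hold for every $H_\lambda$, read

$$m'=N|Dw|^2+\frac{|\partial_tw|^2}{NS^2}+\frac{r^2|\partial_t\mathcal B|^2}{S^2}+\frac{P}{2r^2},\qquad \partial_tm=2N\langle\partial_tw,Dw\rangle,\tag{1}$$

$$\frac{S'}S=\frac2r\Big(|Dw|^2+\frac{|\partial_tw|^2}{(NS)^2}\Big),\tag{2}$$

$$\partial_t\frac{\partial_tw}{NS}=D(NS\,Dw)-\frac{S}{4r^2}\nabla P,\qquad \partial_t\frac{r^2\partial_t\mathcal B}{S}=-NS\,w\times Dw,\tag{3}$$

$$D\,\frac{r^2\partial_t\mathcal B}{S}+\frac{w\times\partial_tw}{NS}=0.\tag{4}$$

A purely magnetic equilibrium is a static solution with $\mathcal B=0$, and hence $w\times w'=0$. We assume that:

- it is smooth, with $N>0$, on $(r_0,\infty)$;
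- $m$, $w$ and the energy density are bounded, and $S\to1$ at infinity;
- either $r_0=0=m(0)$ (soliton), or $r_0>0$ and $N=O(r-r_0)$ (black hole).

Then $m\ge0$, $N\le1$ and $S\le1$.

Following Breitenlohner, Forgács and Maison [4], we put $q=\sqrt N$ and $d\tau=dr/(rq)$. **From now on a dot means $d/d\tau$.** Let

$$\mu=\frac{qS}{r},\qquad v=\frac{|\dot w|}{r},\qquad T=\frac{\sqrt P}{r},\qquad s=\frac{\dot S}{S},$$

$$\alpha=\frac{(qS)^{\cdot}}{qS},\qquad \kappa=\alpha+q,\qquad \nu=\frac{\dot\mu}{\mu}=\alpha-q .$$

The static equations become

$$\ddot w+\nu\dot w=\tfrac14\nabla P,\qquad s=\frac{2v^2}{q},\qquad \dot q=\alpha q-2v^2,\qquad q^2+2\alpha q=1+2v^2-T^2.\tag{5}$$

They imply

$$(2v^2)^{\cdot}=\dot P/r^2-4\alpha v^2,\qquad (T^2)^{\cdot}=\dot P/r^2-2qT^2.\tag{6}$$

We shall use the combinations

$$\Delta=\kappa^2-1=\alpha^2+2v^2-T^2,\qquad \Gamma=\Delta+2\alpha q,\qquad \Sigma=\Delta+2T^2.\tag{7}$$

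Differentiating the last equation in (5) gives the first of the following relations, and the others follow from it:

$$\dot\alpha=2v^2+T^2-\kappa\alpha,\qquad \dot\kappa=2v^2-\Delta,\qquad \dot\nu=6v^2-\Gamma,\qquad \dot\Gamma=3q\Sigma-(2\alpha+q)\Gamma.\tag{8}$$

The positive function $y=rqS$ satisfies $\dot y=\kappa y$ and $\ddot y=(1+2v^2)y$, and it tends to zero at $r_0$. By convexity $\dot y\ge0$. Hence $\dot y^2-y^2$ is non-decreasing, and its limit at $r_0$ is non-negative. Thus $\kappa\ge1$, as is known for $SU(2)$ [4], and

$$\Delta\ge0,\qquad \alpha\ge1-q,\qquad \Gamma\ge2q(1-q).\tag{9}$$

In particular $\Gamma>0$ wherever $m>0$, and so wherever $w'\ne0$.

## 3 Pulsation equations

Let $\eta=\delta w$ and $a=\delta\mathcal B$. Since $\langle w',[a,w]\rangle=0$, the static equations turn the linearization of (1) into

$$(S\,\delta m)'=(2NS\langle w',\eta\rangle)',\qquad \partial_t\delta m=2N\langle w',\partial_t\eta\rangle .$$

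As in [5,6], both are solved by $\delta m=2N\langle w',\eta\rangle$. The variation of $S$ then follows from (2) by a quadrature.

To first order, (1) and (2) give $(NS)'/S=(1-N-P/r^2)/r$. This eliminates the metric perturbations from (3). For $\Phi=(\eta,a)$ we obtain

$$\partial_t^2\Phi+\mathcal U\Phi=0,\tag{10}$$

where $\mathcal U$ is the symmetric operator defined by

$$\|\Phi\|^2=\int\Big\{\frac{|\eta|^2}{NS}+\frac{r^2|a|^2}{S}\Big\}dr,$$

$$\langle\Phi|\mathcal U|\Phi\rangle=\int\Big\{NS\big(|\eta'+[a,w]|^2+2\langle[a,\eta],w'\rangle\big)+\frac S{r^2}\langle\eta,\mathcal V\eta\rangle\Big\}dr,\tag{11}$$

$$\mathcal V=\tfrac14\nabla^2P+\frac1r\big(\nabla P\otimes w'+w'\otimes\nabla P\big)-4(1-T^2)\,w'\otimes w'.\tag{12}$$

Here $\nabla^2P$ is the Hessian.

Since $P$ is the square of a quadratic map and $w$ is bounded, we have $\nabla^2P\ge-c\sqrt P$ and $|\nabla P|\le c\sqrt P$. The bound on the energy density says that $v/r$ and $T/r$ are bounded. Therefore (11) is bounded below on smooth functions of compact support, and we take $\mathcal U$ to be the Friedrichs extension.

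For $a=0$, (11) is the quadratic form of the Schrödinger operator

$$H=-\partial_x^2+\mu^2\mathcal V=\mu^2\big(-\partial_\tau^2-\nu\partial_\tau+\mathcal V\big),\qquad dx=\frac{dr}{NS}.$$

The central observation of this paper is the identity

$$\boxed{\,H\psi=-\mu^2\,\Gamma\,\psi\quad\text{for}\quad\psi=S\dot w=r\sqrt N\,S\,w'.\,}\tag{13}$$

In flat space $\psi$ generates dilations, so (13) is related to the scaling arguments of [13]. The factor $\sqrt N S$ is what produces a pointwise sign.

To prove (13), differentiate the first equation in (5). This gives

$$\big(-\partial_\tau^2-\nu\partial_\tau+\tfrac14\nabla^2P\big)\psi=S\big\{(\dot\nu-\dot s-s^2-\nu s)\dot w-2s\ddot w\big\}.$$

By (5) and (6), $\dot P/(r^2q)=\dot s+3\alpha s-s^2$ and $1-T^2=q(q+2\alpha-s)$. The other three terms of (12), applied to $\psi$, therefore give

$$S\big\{2s(\ddot w+\nu\dot w)+(\dot s+3\alpha s-s^2)\dot w-2s(q+2\alpha-s)\dot w\big\}.$$

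The sum is $(\dot\nu-3qs)\psi=(\dot\nu-6v^2)\psi$, which equals $-\Gamma\psi$ by (8).

## 4 Instability for arbitrary gauge groups and arbitrary actions

Suppose $w$ is not constant. For a real function $g$ of compact support and $\Phi=(g\psi,0)$, a partial integration and (13) give

$$\langle\Phi|\mathcal U|\Phi\rangle=\int S^3|w'|^2\big\{(rNg')^2-N\Gamma g^2\big\}dr.\tag{14}$$

The integral $\int S^3|w'|^2dr$ is finite. Near $r_0$ this follows from $2S|w'|^2=rS'$, and near infinity from the boundedness of $m$.

Choose $g=1$ on $[r_0+2\varepsilon,1/\varepsilon]$ and $g=0$ outside $[r_0+\varepsilon,2/\varepsilon]$. Our conditions at $r_0$ allow $rN|g'|$ to be bounded uniformly in $\varepsilon$. The first term of (14) then tends to zero with $\varepsilon$, while by (9) the second stays below a negative constant. Hence $\mathcal U$ has negative spectrum.

We pass to growing solutions by the spectral theorem, as in [7,14]. For some $\lambda>0$ there is a $\Phi_0\neq0$ in the spectral subspace of $(-\infty,-\lambda^2]$. Then

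$$\Phi(t)=\exp\big(t\sqrt{-\mathcal U}\,\big)\Phi_0$$

solves (10), has finite norm, and satisfies $\|\Phi(t)\|\ge e^{\lambda t}\|\Phi_0\|$ for $t\geq0$.

It remains to check the Gauss constraint (4). A gauge mode $([\chi,w],-\chi')$, with $\chi$ of compact support, solves the static linearized equations with $\delta m=0$. It lies in the kernel of $\mathcal U$ and is thus orthogonal to $\Phi(t)$. Orthogonality for all $\chi$ means

$$(r^2a/S)'+w\times\eta/(NS)=0,$$

and the time derivative of this equation is the linearization of (4). The residual gauge transformations do not depend on time, so the growth is not a gauge effect.

Finally, let $w$ be constant. The metric is then flat or of Reissner-Nordström type, and $\mathcal V=\frac14\nabla^2P$. If this matrix is non-negative, so is (11). If it has an eigenvector $e$ with negative eigenvalue, then $P>0$, so the solution is a black hole and $x$ covers the whole line. The choice $\eta=g(\varepsilon x)e$, $a=0$, with $g(0)=1$, makes (11) negative for small $\varepsilon$. This proves (A).

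The decoupled Abelian electric charge admitted in [7] only adds a positive constant to $P$, so the argument covers those black holes as well.

## 5 The number of gravitational modes for $SU(2)$

Now $w$ is real and, in suitable units, $P=\theta^2$ with $\theta=1-w^2$. Thus $T=\theta/r$. We use the following known properties of the solitons and colored black holes [3,4]:

- $|w|<1$ for $r>r_0$, and $w$ has $n\ge1$ zeros (nodes).
- At the origin the solution is analytic in $r$, with $|w|=1-c_0r^2+\dots$ and $c_0>0$.
- At a horizon it is analytic in $r$, with $N'>0$ and $0<|w|<1$.
- At infinity it is analytic in $1/r$, with $m\to M>0$ and $|w|=1-c_1/r+\dots$, $c_1>0$.

The gravitational perturbations are those with $\eta$ real and $a=0$, and they are governed by $H$. The potential $\mu^2\mathcal V$ tends to zero as $x\to\pm\infty$ and behaves like $2/x^2$ at a regular origin. The negative spectrum therefore consists of eigenvalues, which we have to count.

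### 5.1 The lower bound

The Yang-Mills equation reads $(\mu\dot w)^{\cdot}=-\mu w\theta$, and $\mu\dot w\to0$ at $r_0$. Hence $|w|$ decreases up to the first node, and every zero of $\dot w$ is a nondegenerate maximum of $|w|$. We call these zeros *turning points*. There is one between consecutive nodes and none after the last node.

The $n-1$ turning points cut $(r_0,\infty)$ into $n$ intervals, and $\psi$ vanishes at the cuts. The argument following (14) thus applies to $\psi$ restricted to each interval. We obtain $n$ negative trial functions with disjoint supports, so $H$ has at least $n$ negative eigenvalues.

### 5.2 Estimates for the equilibrium solution

The nodes and turning points divide the range into *falling* and *rising* arcs, on which $|w|$ decreases or increases. Put

$$z=-\frac{w\theta}{\dot w},\qquad \ell=\frac{\ddot w}{\dot w}-\frac{\dot w}{w}=z+\frac\theta z-\nu,\qquad \Theta=\frac{\theta}{r^2},\qquad p=\alpha q .$$

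Then $z>0$ on falling arcs and $z<0$ on rising arcs, and $\dot v=(z-\alpha)v$.

Besides $w$ we use $f=w\theta$, with $\ell_f=\ddot w/\dot w-\dot f/f=\ell-2w^2/z$. The operator $-\partial_\tau^2-\nu\partial_\tau+3w^2-1-6v^2$ multiplies $\dot w$, $w$ and $f$ by the respective factors

$$-\Gamma,\qquad \epsilon=2w^2-6v^2,\qquad \epsilon_f=6v^2(1/\Theta-1).$$

Consequently

$$\dot\ell=\Gamma+\epsilon+\ell(\ell-2z+\nu),\tag{15}$$

and the same equation holds for $\ell_f$ with $\epsilon_f$. We need four estimates.

**(i)** *At each point, either $\kappa+q\le2$, or else $q<\frac12$ and $p<\frac12$.*

By (5) and (8),

$$(\kappa+q)^{\cdot}=1-\tfrac14(\kappa+q)^2-\tfrac34\alpha^2 .$$

For a soliton, $\kappa+q\to2$ at the origin, so $\kappa+q\le2$ throughout, as in [4].

For a black hole, $\kappa+q>2$ only on an initial interval, on which $p>2q(1-q)$. At the horizon $q=0$ and $p=(1-T^2)/2<\frac12$. As long as $p\le\frac12$ on this interval, $q$ cannot reach $\frac12$. At a first point with $p=\frac12$ we would therefore have $\alpha>2q$ and $2v^2=T^2+q^2$. This gives

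$$\dot p=(2q-\alpha)T^2-q^2(2\alpha-q)<0,$$

a contradiction.

In both cases of (i) we get

$$p\le\tfrac12,\qquad \kappa q<1,\qquad 2v^2-T^2=q^2+2p-1\le\tfrac13,\qquad \tfrac12\Delta-\alpha^2\le\tfrac1{14}.\tag{16}$$

The last bound uses $\alpha\ge2(\kappa-1)$ in the first case and $\alpha>\kappa-\frac12$ in the second.

**(ii)** *$\Theta\le2$, that is, $T^2\le2\theta$.* (At the origin this is the known bound $c_0\le1$ of [3].)

The function $j=\dot\Theta/2\Theta=-w\dot w/\theta-q$ obeys

$$(rqS\theta j)^{\cdot}=rqS\theta^2\big(\Theta-1-v^2/T^2\big).$$

At $r_0$ we have $rqS\theta j\to0$, while $v/T$ tends to 1 or 0. So if $\Theta>2$ at $r_0$, it initially increases. Since $\Theta\to0$ at infinity, a supremum larger than 2 would be attained in the interior.

At such a point $v>T$ and $q=|w|v/T\ge|w|$. Then

$$T^2<2v^2-T^2=2\kappa q-q^2-1<1-q^2\le\theta .$$

This says $\Theta<1$, a contradiction.

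**(iii)** *On falling arcs $\ell\ge2q$. On rising arcs $\ell<0$ wherever $\Theta\ge1$.*

From (5), (7) and (15),

$$(\ell-2q)^{\cdot}+(\kappa+2z)(\ell-2q)=\Big(\frac\theta z-z+q\Big)^2+2(1-\kappa q)+2\theta-T^2 .$$

The right side is positive by (16) and (ii). At the start of a falling arc, $\ell-2q$ tends to $0$ (origin) or to $+\infty$ (horizon or turning point). This proves the first claim.

At a node, (ii) gives $r^2\ge\frac12$. On a rising arc with $\Theta\ge1$ we thus have $\theta\ge\frac12$. Since $\nu\ge-1$, it follows that $-\ell\ge2\sqrt\theta-1>0$.

**(iv)** *$\ell_f>0$ on falling arcs that start at $r\ge1$, and $\ell_f<0$ on rising arcs wherever $\Theta\le1$.*

The Wronskian $J=\mu(\dot w\dot f-f\ddot w)=-\mu f\dot w\,\ell_f$ satisfies

$$\dot J=-\mu f\dot w\,(\Gamma+\epsilon_f).\tag{17}$$

It equals $\mu f^2>0$ at turning points and tends to zero at a horizon and at infinity. Note that $\Theta$ decreases along rising arcs, and that $\epsilon_f\ge0$ where $\Theta\le1$. So $J$ increases from a non-negative value in the first case, and decreases to a non-negative value in the second. In both cases $J>0$, which is the claim.

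### 5.3 A comparison function

Let $\eta$ be the solution of $H\eta=0$ that is regular at $r_0$. Thus $\eta\sim r^2$ at the origin, or $\eta$ is analytic and non-zero at the horizon. Put

$$g=\eta/\psi,\qquad W=\mu\psi^2,\qquad h=\mu(\eta\dot\psi-\psi\dot\eta)=-W\dot g .$$

By (13), $\dot h=\Gamma Wg$. Our aim is to show that $h$ never vanishes.

For any function $Y$, let $Z=g-Yh/W$. Since $\dot W/W=2z-\nu+2s$, we have

$$\dot h=\Gamma Yh+\Gamma WZ,\qquad \dot Z=-\Gamma YZ+\mathcal R[Y]\,h/W,\tag{18}$$

where

$$\mathcal R[Y]=(2z-\nu+2s)Y-1-\Gamma Y^2-\dot Y .$$

If $\mathcal R[Y]\ge0$, the system (18) preserves the signs $h>0$ and $Z\ge0$. To construct such a $Y$, define

$$C=\tfrac92\max(r^2-1,0),\qquad \Gamma_C=\Gamma+2qC,\qquad Y_C=s/\Gamma_C,$$

$$\rho=w^2/v^2,\qquad k=\max(3-\rho,0),\qquad \phi=kq/\ell,$$

and

$$Y_1=\frac1\ell+(1-\phi)Y_C,\qquad Y_2=\frac1\ell+\frac{s}{4\Gamma},\qquad Y_3=\frac1{\ell_f}+Y_C .$$

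We take

$$Y=\begin{cases}\max(Y_1,Y_2)&\text{on falling arcs that start at } r<1,\\ Y_1&\text{on rising arcs, where }\Theta>1,\\ Y_3&\text{elsewhere.}\end{cases}\tag{19}$$

By (iii) and (iv), $Y$ is locally bounded. We now show that $\mathcal R[Y]\ge0$ almost everywhere.

Let $K=\frac32\Sigma+\dot C+(3\alpha+q)C$. Explicitly,

$$K=\tfrac32\Sigma\quad(r<1),\qquad K=\tfrac32\Sigma+3\kappa C+9q\quad(r>1).\tag{20}$$

From (5) and (8),

$$\dot s=s(2z-3\alpha+s),\qquad \dot\Gamma_C=2q(K-sC)-(2\alpha+q)\Gamma_C .$$

Together with (15), these give

$$\mathcal R[1/\ell]=\frac{\epsilon}{\ell^2}+\frac{2s}{\ell},\qquad \mathcal R[Y_C]+1=\frac{4v^2K}{\Gamma_C^2}.$$

Hence, for any function $\chi$,

$$\mathcal R\Big[\frac1\ell+\chi Y_C\Big]=\frac{\epsilon}{\ell^2}+\frac{2s-2\chi\Gamma Y_C}{\ell}+\frac{4\chi v^2K}{\Gamma_C^2}+\chi(1-\chi)\Gamma Y_C^2-\dot\chi Y_C.\tag{21}$$

This formula also holds with $(\ell_f,\epsilon_f)$ in place of $(\ell,\epsilon)$, and with $C$ replaced by zero.

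*The function $Y_3$.* Taking $\chi=1$, we find

$$\frac{\mathcal R[Y_3]}{v^2}=\frac{6(1/\Theta-1)}{\ell_f^2}+\frac{8C}{\ell_f\Gamma_C}+\frac{4K}{\Gamma_C^2}.$$

Where $Y_3$ is used, $1/\Theta-1\ge\frac29C$ and $K\ge3C$. This quadratic form in $1/\ell_f$ and $1/\Gamma_C$ is therefore non-negative.

*The function $Y_2$.* Taking $\chi=\frac14$ and $C=0$, and using (iii), we find on falling arcs

$$\mathcal R[Y_2]\ge\frac{\epsilon}{\ell^2}+\frac{3s}{2\ell}\ge\frac{3v^2(\ell-2q)}{q\ell^2}\ge0 .$$

*The function $Y_1$.* If $\rho\ge3$, then $\epsilon\ge0$ and $\chi=1$. All terms of (21) are non-negative, because either $\ell>0$ or $C=0$.

If $\rho<3$, then $\epsilon=-kqs$ and $\dot k=2\rho(\ell-q)$. By (15),

$$\dot\phi=\phi\big\{\dot k/k+2z+q-\ell-(1-\phi)s-\Gamma/\ell\big\}.$$

We insert $\chi=1-\phi$ into (21). The terms proportional to $\Gamma/\ell$ cancel, leaving

$$\mathcal R[Y_1]=\frac{qY_C}{\ell}\,F,\qquad F=2C(2-\phi)+\frac{2L}{\Gamma_C}(K-\phi sC)+2kz-3\sigma(\ell-q),\tag{22}$$

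where $L=\ell-kq$ and $\sigma=1-\rho$. The appendix shows that $F/\ell\ge0$ wherever $Y=Y_1$.

### 5.4 The upper bound and the absence of zero modes

We first check that $Z$ cannot jump downwards at the junctions in (19) while $h>0$.

- At a node, $1/\ell$, $1/\ell_f$ and $\phi$ vanish. The left limit of $Y$ is at least $Y_C$ and the right limit is $Y_C$, so $Z$ can only jump upwards.
- Where $\Theta=1$ on a rising arc, $\ell\le\ell_f<0$ and $\phi\le0$. Thus $Y_3\le Y_1$, with the same consequence.
- On both sides of a turning point, $Y=1/\ell+Y_C+O(\dot w^3)$. Hence $Z$ is continuous there, as one sees from

$$Z=\frac{\dot\eta-(s+\dot w/w)\eta}{S(\ddot w-\dot w^2/w)}-\Big(Y-\frac1\ell\Big)\frac hW.\tag{23}$$

Next we check the initial signs. Choose the sign of $\eta$ so that $g>0$ near $r_0$. Since $h\to0$ at $r_0$ and $\dot h=\Gamma Wg$, we have $h>0$ nearby.

At the origin, $g$ has a positive limit, $\dot g\to0$ and $Y$ is bounded, so $Z>0$ nearby.

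At a horizon, placed at $\tau=0$, we have $Y-1/\ell=O(\tau^3)$ and $h/W=O(\tau^{-2})$. So (23) gives $Z\to0$. As $Y>0$ on the first arc, (18) shows that a negative $Z$ would become more negative towards the horizon. Thus $Z\ge0$ nearby.

As long as $h>0$, the inequality $\dot Z\ge-\Gamma YZ$ keeps $Z\ge0$. As long as $Z\ge0$, the inequality $\dot h\ge\Gamma Yh$ keeps $h>0$. Therefore $h>0$ on all of $(r_0,\infty)$.

It follows that $\eta\neq0$ at the turning points, and that $\eta/\psi$ is strictly decreasing on each of the $n$ intervals of section 5.1. So $\eta$ has at most $n$ zeros. If $\xi$ has compact support and vanishes at these zeros, then

$$\langle\xi|H|\xi\rangle=\int\eta^2\big(\partial_x(\xi/\eta)\big)^2dx\ge0 .$$

Such $\xi$ form a subspace of codimension at most $n$. Hence $H$ has at most $n$ negative eigenvalues, and by section 5.1 exactly $n$.

Finally, suppose that $\eta$ is bounded. The solutions of $H\eta=0$ behave like $r^2$ or $1/r$ at infinity, so $\eta=O(1/r)$. Then $h\to0$ and $\dot h=\mu\Gamma\psi\eta=O(r^{-4})$, which gives $h=O(r^{-4})$.

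On the other hand, for large $r$, (17) and (18) give

$$\frac{\dot h}{h}\ge\frac{\Gamma}{\ell_f}=\frac{\Gamma}{\Gamma+\epsilon_f}\,\frac{\dot J}{J}\;\longrightarrow\;-\frac{8M}{2M+3c_1}>-4 .$$

Here we used $\Gamma\sim2M/r$, $\epsilon_f\sim3c_1/r$ and $\dot J/J\to-4$. Thus $r^4h\to\infty$, a contradiction. This proves (B).

## Appendix: The sign of $F$

We determine the sign of $F$ in (22) at the points where $Y=Y_1$ and $\rho<3$.

**Preliminaries.** For $\rho<1$ put

$$\hat T=\max(T,\theta),\qquad \beta=\sigma(1-\rho/6),\qquad b=\hat T^2+\tfrac12\rho\Delta-\sigma p .$$

For $r\le1$ we have $2b=\Sigma-\sigma\Gamma$. We claim that

$$\theta\ge\beta,\qquad b\ge\beta(1-p).\tag{24}$$

By (16) and (ii), $1-\theta=\rho v^2\le\rho(\theta+\frac16)$. Since $1/(1+\rho)\ge\sigma$, this gives the first bound.

Similarly, $\hat T^2\ge1-2\rho v^2\ge1-\rho(\hat T^2+\Delta-\alpha^2)$ gives $\hat T^2\ge\sigma\{1-\rho(\Delta-\alpha^2)\}$. With (16) we obtain $b\ge\sigma(1-p-\rho/14)\ge\beta(1-p)$.

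**Rising arcs.** Here $r<1$, $C=0$, $z<0$ and $\ell<0$, so that

$$F=3L\Sigma/\Gamma+2kz-3\sigma(\ell-q).$$

If $\sigma\le0$, no term is positive. If $\sigma>0$, then $\Sigma/\Gamma\ge\sigma$ by (24), and $L\le\ell-q<0$. In both cases $F\le0$.

**Falling arcs.** The condition $Y_1\ge Y_2$ implies $\phi\le\frac34$, that is,

$$L\ge kq/3.\tag{25}$$

For $r>1$ we have $T\le1/r$, and (5) gives

$$s=2\alpha+(q^2+T^2-1)/q\le2\alpha+q/r^2.\tag{26}$$

Hence $K\ge sC$, and $F\ge0$ term by term if $\sigma\le0$.

Now let $\sigma>0$. We write

$$F=2C(2-\phi)+\frac{LE}{\Gamma_C}-d,$$

where

$$E=2K-2\phi sC-3\sigma\Gamma_C,\qquad d=3\sigma(1+\sigma)q-2kz .$$

For $r<1$, $E=6b$. For $r>1$, put $u=1-r^{-2}$. Then (9), (20), (26) and $\theta^2-T^2\le u$ give

$$E\ge6b-6u+18q+9(1-q)u-9qu\ge6b+18q/r^2.\tag{27}$$

So $E\ge0$, and only the case $d>0$ remains. With $\zeta=z/\beta$ we have

$$d\le2k\beta(q-\zeta),$$

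and thus $0<\zeta<q$. We show below that

$$X:=\frac{3L}{k}\ge\frac{\Gamma}{1-p}\,(q-\zeta).\tag{28}$$

By (24), this implies $6bL\ge\Gamma d$. The proof is then completed as follows.

- For $r<1$, this inequality is precisely $F\ge0$.
- For $r^2\ge2$, we have $2C\ge9>d$.
- For $1<r^2\le2$, (27) gives $\Gamma_CF\ge q(4C^2-2Cd+9L)$. This is non-negative because $9L\ge3kq\ge k^2q^2\ge d^2/4$.

**Proof of (28).** By (24) and (25),

$$X\ge q,\qquad X\ge L=z+\frac\theta z-\kappa-\sigma q\ge\frac1\zeta+\beta\zeta+\rho q-(\kappa+q).\tag{29}$$

We treat the two alternatives of (i) separately.

Suppose $q<\frac12$ and $p<\frac12$. Then $\kappa+q\le1/q$, so $\zeta X\ge(q-\zeta)/q$. Adding $(q-\zeta)X\ge q(q-\zeta)$ yields $q^2X\ge(1+q^2)(q-\zeta)$. This suffices, since

$$\frac{q^2\Gamma}{1-p}\le2(\kappa q)^2\le2\big(\tfrac12+q^2\big)^2\le1+q^2 .$$

Suppose instead that $\kappa+q\le2$. Then

$$\frac{\Gamma}{1-p}\le\gamma:=\frac{3(1-q^2)}{1-2q+2q^2}\le6 .$$

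Assume, for a contradiction, that $X<\gamma(q-\zeta)$. As $X\ge q$, we get $\gamma\zeta<q(\gamma-1)$, and in particular $\zeta<\frac56q$. Since $1-\beta\le\frac76\rho$, it follows that $(1-\beta)\zeta\le\rho q$. So (29) gives

$$X\ge(1-\zeta)^2/\zeta .$$

If $q\le\frac23$, then

$$\frac{(1-\zeta)^2}{\zeta}\ge\frac{4(1-q)(q-\zeta)}{q^2}\ge\gamma(q-\zeta).$$

The first step is equivalent to $(q+q\zeta-2\zeta)^2\ge0$, and the second to $(2-3q)(2-q+q^2)\ge0$.

If $q\ge\frac23$, then $(2-3q)(2-4q+q^2)\ge0$, which is equivalent to $q(\gamma-1)\le4(1-q)$. Hence $\gamma\zeta<4(1-q)$, and

$$\frac{(1-\zeta)^2}{\zeta}\ge\frac{4(1-q)(q-\zeta)}{\zeta}\ge\gamma(q-\zeta).$$

Both cases contradict the assumption, and (28) is proved.
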